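# The Bochner–Krall problem with reflections, on the unit circle and the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all positive measures on the unit circle or the real line whose orthogonal (Laurent) polynomials are eigenfunctions, with finite multiplicities, of a differential–reflection operator. The order of the operator and the finite reflection group are arbitrary. More generally, we solve the ad-condition $\operatorname{ad}_{\pi(J)}^K\Lambda=0$, where $J$ is a Jacobi or CMV matrix, $\pi$ is any real (Laurent) polynomial, and $\Lambda$ is diagonal with finite multiplicities. In order one with one reflection, the solutions on the circle form a four-parameter family. It is the image of the Jacobi weights under a unitary version of the Derevyagin–Vinet–Zhedanov map.

## 1. Introduction

Derevyagin, Vinet and Zhedanov [DVZ] attached to a real CMV matrix $\mathcal C=\mathcal M\mathcal L$ the tridiagonal matrices $\mathcal L+\lambda\mathcal M$. Cantero, Marcellán, Moral and Velázquez [CMMV] found the corresponding measures and polynomials for every $\lambda$. In the motivating example, the Jacobi polynomials on the circle go to the $-1$ Jacobi polynomials, which are eigenfunctions of a differential operator with a reflection. We find all families with a property of this kind.

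### Previous results

- **Line, no reflections.** This is Krall's problem of 1938. Kwon and Lee [KL] treated positive measures with compact support. Castillo and Shapiro [CS] recently solved it in full.
- **Line, with a reflection.** Order one is classified in [VZ1]. Examples are known in order two [GVZ] and order three [VYZ].
- **Circle, no reflections.** Only Lebesgue measure occurs, by Grünbaum and Velázquez [GV].
- **Circle, with reflections.** Vinet and Zhedanov found first-order operators for the Jacobi [VZ2] and sieved Jacobi [VZ3] weights. They pose the classification of "CMV-classical" polynomials as an open problem, and ask which Dunkl-type operators have orthogonal eigenpolynomials.

To my knowledge, no classification with reflections was known on the circle in any order, or on the line in arbitrary order.

### Setting

We treat two cases together.

| $X$ | coordinate | $X_{\mathbb C}$ | $\mathcal P$ | $e_0,e_1,e_2,\dots$ |
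|---|---|---|---|---|
| $\mathbb R$ | $z=t$ | $\mathbb C$ | $\mathbb C[z]$ | $1,z,z^2,\dots$ |
| $\mathbb T$ | $z=e^{it}$ | $\mathbb C\setminus\{0\}$ | $\mathbb C[z,z^{-1}]$ | $1,z,z^{-1},z^2,z^{-2},\dots$ |

Let $\mathcal P_n=\operatorname{span}(e_0,\dots,e_n)$, $\deg f=\min\{n:f\in\mathcal P_n\}$ and $\dot f=df/dt$. Let $\bar f\in\mathcal P$ be the complex conjugate of $f$ on $X$. We call $f$ *real* if $\bar f=f$.

Throughout, $\mu$ is a positive measure on $X$ with infinite support and finite moments. Gram–Schmidt applied to $(e_n)$ in $L^2(\mu)$ gives an orthonormal basis $(\chi_n)$ of $\mathcal P$. On the circle this is the CMV basis.

**Definition.** Let $\pi\in\mathcal P$ be real and nonconstant. The measure $\mu$ is *$\pi$-bispectral* if there are a linear map $W:\mathcal P\to\mathcal P$ and an integer $K$ such that
$$W\chi_n=\lambda_n\chi_n\quad(n\ge0),\qquad \operatorname{ad}_\pi^KW=0, \tag{1}$$
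and no eigenvalue is repeated infinitely often. Here $\operatorname{ad}_\pi W=\pi W-W\pi$.

The multiplicity condition is automatic for nonscalar differential operators. With reflections some such condition is needed: $f(t)\mapsto f(-t)$ is diagonal for every even measure on $\mathbb R$.

A *Dunkl operator* is an operator
$$Wf=\sum_{g\in G}\sum_{k<K}a_{g,k}(z)\,\frac{d^k}{dt^k}(f\circ g),$$
where the $a_{g,k}$ are rational and $G$ is a finite group of isometries of $X$. These operators correspond to $\pi=\cos N(t-t_0)$ on the circle and $\pi=(t-t_0)^2$ on the line (Section 6).

Condition (1) is suggested by the DVZ map. Since $(\mathcal L+\lambda\mathcal M)^2=1+\lambda^2+\lambda(\mathcal C+\mathcal C^*)$, that map turns (1) for $\pi=\cos t$ into (1) for $\pi=t^2$.

**Definition.** Let $y\in\mathcal P$ be real and nonconstant. Let $I$ be a closed interval whose full preimage under $y$ in $X_{\mathbb C}$ lies in $X$, and put $Z=y^{-1}(\partial I)$. According as $I$ is $[c,d]$, a half-line with endpoint $c$, or $\mathbb R$, let
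$$h=(y-c)^\alpha(d-y)^\beta,\qquad h=|y-c|^\alpha e^{-\kappa|y-c|},\qquad h=e^{-\kappa(y-c)^2}, \tag{2}$$
with real parameters and $\kappa>0$. The measure $\mu$ is of *Krall type over $y$* if
$$d\mu=\mathbf 1_{\{y\in I\}}\operatorname{sgn}(\dot y)\,r(z)\,h(y)\,dt+\sum_{\zeta\in Z}\mu_\zeta\,\delta_\zeta, \tag{3}$$
where

- $r\ne0$ is rational, and all its zeros and poles in $X_{\mathbb C}$ lie in $Z$;
- $\mu_\zeta=0$ unless the exponent of $h$ at $y(\zeta)$ is an integer.

### Results

**Theorem 1.** *A measure $\mu$ is $\pi$-bispectral if and only if it is a multiple of Lebesgue measure on $\mathbb T$, or is of Krall type over some $y$ with $\pi\in\mathbb C[y]$. In that case $W$ can be chosen so that $\lambda_n$ is a simple eigenvalue for all large $n$.*

The case $X=\mathbb R$, $\pi=t$ is the positive-definite theorem of [CS], for which we get an independent proof. For general $\pi$, the sets $y^{-1}(I)$ include the essential spectra of all periodic Jacobi and CMV matrices.

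**Corollary 2.**

*(a) The CMV basis of $\mu$ diagonalizes a Dunkl operator with finite multiplicities if and only if, after a rotation,*
$$d\mu=C\,\mathbf 1_{\{c\le\cos Nt\le d\}}(\cos Nt-c)^\alpha(d-\cos Nt)^\beta\prod_{\zeta\in Z}|z-\zeta|^{k_\zeta}\,dt+\sum_{\zeta\in Z}\mu_\zeta\delta_\zeta .$$
*Here $C>0$, $N\ge1$, $-1\le c<d\le1$ and $Z=\{\cos Nt=c\text{ or }d\}$. The integers $k_\zeta$ have odd sum on each component (arc or point) of $\{\cos Nt\le c\}\cup\{\cos Nt\ge d\}$. Masses over $c$ require $\alpha\in\mathbb Z$, and masses over $d$ require $\beta\in\mathbb Z$.*

*(b) On the line, the same property holds if and only if $\mu$ is of Krall type over $t$ or over some $(t-t_0)^2$.*

For example, every weight $\prod_j|z-\zeta_j|^{2n_j}$ with roots of unity $\zeta_j$ and $n_j\in\mathbb N$ occurs. It need not have any symmetry.

**Theorem 3.** *The CMV basis of $\mu$ diagonalizes, with finite multiplicities, a first-order Dunkl operator with the single reflection $z\mapsto1/z$ if and only if*
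$$d\mu=C\,\mathbf 1_{\{c\le y\le d\}}\,|z-\zeta_1|\,|z-\zeta_2|\,(y-c)^\alpha(d-y)^\beta\,dt,\qquad y=z+z^{-1}, \tag{4}$$
*where $\zeta_1,\zeta_2\in\mathbb T$, $c=2\operatorname{Re}\zeta_1<d=2\operatorname{Re}\zeta_2$ and $\alpha,\beta>-1$.*

*The Jacobi weights are the case $\zeta_1=-1$, $\zeta_2=1$. The probability measures (4) are exactly the spectral measures, at the first basis vector, of the unitary matrices*
$$(\cos a\,\mathcal M+i\sin a)(\cos b\,\mathcal L+i\sin b),\qquad \cos a\cos b>0, \tag{5}$$
*where $\mathcal M\mathcal L$ is the CMV matrix of a Jacobi weight.*

Section 6 gives the operator and its eigenfunctions explicitly. We do not treat indefinite functionals or $q$-difference operators.

### Method

We fold $\mathcal P$ into vector polynomials in $y$, as in [DVA], so that $W$ becomes a matrix differential operator. Its leading coefficient can be a singular matrix, so the scalar bounds on that coefficient in [CS] do not apply directly. We use an index formula instead. The two ends of the support use up the whole index, which leaves no room for any other singularity.

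Ad-conditions go back to [DG]. The use of an algebra of operators with adjoints follows [CY]. The involution in Section 5 is the one used in [GY].

## 2. Folding

For real $\rho\in\mathcal P\setminus\{0\}$ we have $\deg(\rho f)=\deg\rho+\deg f$ and $\dim\mathcal P/\rho\mathcal P=\deg\rho$.

Fix a real $y\in\mathcal P$ of degree $p\ge1$. Then $\deg(e_iy^m)=pm+i$, so $e_0,\dots,e_{p-1}$ is a basis of $\mathcal P$ over $\mathbb C[y]$. We identify $\mathcal P=\mathbb C[y]^p$ and write $\partial=d/dy$, acting on coordinates. The operators killed by $\operatorname{ad}_y^K$ are exactly the $p\times p$ matrices over $\mathbb C[y]\langle\partial\rangle$ of order less than $K$.

Define a $\mathbb C(y)$-linear map $\tau:\mathbb C(z)\to\mathbb C(y)$ by
$$\tau(f)(a)=\sum_{z\in X_{\mathbb C},\ y(z)=a}\frac{f(z)}{\dot y(z)} .$$

**Lemma 4.** *We have $\tau(\mathcal P)=\mathbb C[y]$. For $i,j<p$, the polynomial $\tau(e_i\bar e_j)$ is constant. It is zero if $i+j<p-1$ and nonzero if $i+j=p-1$. The matrix $B=(\tau(e_ie_j))_{i,j<p}$ lies in $GL_p(\mathbb C[y])$.*

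*Proof.* The value $\tau(f)(a)$ is the sum of the residues of $f\,dt/(y-a)$ in $X_{\mathbb C}$. Compute it from the expansion at $\infty$, and also at $0$ on the circle. This gives a polynomial in $a$, with the following properties.

- On the line, $\tau(z^k)$ is zero for $k<p-1$, nonzero for $k=p-1$, and constant for $k\le2p-2$.
- On the circle $p=2N$, and $\tau(z^k)$ is zero for $|k|<N$, nonzero for $|k|=N$, and constant for $|k|<2N$. Here $e_i\bar e_j=z^k$, with $|k|=(i+j+1)/2$ if $i+j$ is odd and $|k|=|i-j|/2<N$ otherwise.

The $\bar e_j$ with $j<p$ also form a basis over $\mathbb C[y]$, so $B$ is invertible. ∎

## 3. An index formula

Let $L$ be a $p\times p$ matrix over $\mathbb C[y]\langle\partial\rangle$ whose kernel on $\mathbb C[y]^p$ is finite-dimensional. Euclid's algorithm in $\mathbb C(y)\langle\partial\rangle$, with denominators cleared at each step, gives
$$ULV=D,\qquad D\text{ diagonal}.$$
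Here $U$ and $V$ are products of permutation matrices, elementary unipotent matrices over $\mathbb C[y]\langle\partial\rangle$, and diagonal matrices of nonzero polynomials. The kernel of $D$ is finite-dimensional, so its diagonal entries are nonzero.

The sum $M$ of their orders is the *rank* of $L$. It is the dimension of the space of holomorphic solutions near a generic point. There are at most $M$ independent solutions in any differential field over $\mathbb C(y)$ with constants $\mathbb C$.

We use the classical formal theory of linear differential equations [PS, Chapter 3]. At each $a\in\mathbb C\cup\{\infty\}$ there are $M$ independent formal solutions, with exponential factors $e^{Q_1},\dots,e^{Q_M}$. Each $Q_j$ is a polynomial without constant term in a root of $1/(y-a)$, or of $y$ if $a=\infty$. The formal transpose $L^\top$ has rank $M$ and factors $e^{-Q_j}$.

The *irregularity* is $i_a(L)=\sum_j\deg Q_j\ge0$, where degrees are measured in $1/(y-a)$ or $y$, and $\deg0=0$. For a scalar operator $\sum_{k\le M}c_k\partial^k$, the Newton polygon gives
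$$i_a=\max_k(k-\operatorname{ord}_ac_k)-(M-\operatorname{ord}_ac_M),\qquad i_\infty=\max_k(\deg c_k-k)-(\deg c_M-M). \tag{6}$$

Put $\mathcal O_a=\mathbb C[[y-a]]$. Let $\operatorname{ind}L$ and $\operatorname{ind}_aL$ denote $\dim\ker-\dim\operatorname{coker}$ on $\mathbb C[y]^p$ and on $\mathcal O_a^p$. The next lemma is a form of the Deligne–Malgrange index formula; compare [M].

**Lemma 5.** *These indices are finite, and*
$$M-\operatorname{ind}L=\sum_{a\in\mathbb C}(M-\operatorname{ind}_aL)+\sum_{a\in\mathbb C\cup\{\infty\}}i_a(L).$$

*Proof.* First let $L$ be scalar, and put $e=\max_k(k-\operatorname{ord}_ac_k)$. Then $L(y-a)^n=\gamma(n)(y-a)^{n-e}+\cdots$ for a nonzero polynomial $\gamma$. For large $n$, $L$ therefore maps $(y-a)^n\mathcal O_a$ bijectively onto $(y-a)^{n-e}\mathcal O_a$. Hence $\operatorname{ind}_aL=e$.

The same argument with top degrees gives $\operatorname{ind}L=-\max_k(\deg c_k-k)$. By (6), the formula reduces to $\deg c_M=\sum_a\operatorname{ord}_ac_M$.

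So the formula holds for $D$. Every factor of $U$ and $V$ satisfies $\operatorname{ind}=\sum_a\operatorname{ind}_a$. Indices are additive, so the formula holds for $L$. ∎

The *Lagrange bracket* of $L$ is the bilinear differential expression defined by
$$(Lf)^\top v-f^\top L^\top v=\partial\{f,v\}_L .$$

**Lemma 6.** *Work in a differential field over $\mathbb C(y)$ with constants $\mathbb C$. If the bracket vanishes on $S\times S'$ for subspaces $S\subset\ker L$ and $S'\subset\ker L^\top$, then $\dim S+\dim S'\le M$.*

*Proof.* The rule $\{f,v\}_{AA'}=\{A'f,v\}_A+\{f,A^\top v\}_{A'}$, applied to $L=U^{-1}DV^{-1}$, reduces the claim to $D$.

For a scalar operator of order $k$, the bracket is a bilinear form in $(f,\dots,\partial^{k-1}f)$ and $(v,\dots,\partial^{k-1}v)$. Its matrix is antitriangular, with the leading coefficient on the antidiagonal up to sign. So the bracket of $D$ is a nondegenerate form on $M$-dimensional spaces of jets. By the Wronskian criterion, solutions independent over $\mathbb C$ have jets independent over the field. ∎

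## 4. Proof of Theorem 1: necessity

Assume (1). The adjoint $W^*$, given by $W^*\chi_n=\bar\lambda_n\chi_n$, satisfies the same ad-condition. Replace $W$ by $e^{i\phi}W+e^{-i\phi}W^*$. For $\phi$ outside a countable set, the eigenspaces do not change. So we may assume $W=W^*$.

Let $\mathcal B$ be the algebra generated by $W$ and the multiplications by elements of $\mathcal P$. Every $A\in\mathcal B$ has an adjoint on $\mathcal P$. Hence
$$\int Af\,d\mu=\int f\,g_A\,d\mu\quad(f\in\mathcal P),\qquad g_A=\overline{A^*1}\in\mathcal P. \tag{7}$$

### Step 1. The choice of $y$

The principal ideal domain $\mathbb C(z)\otimes_{\mathbb C}\mathcal P$ acts on linear maps $A:\mathcal P\to\mathbb C(z)$ by $(f\otimes g)A=fAg$. The element $f\otimes1-1\otimes f$ acts as $\operatorname{ad}_f$. So the annihilator $(\Phi)$ of $W$ is nonzero.

Let $\Phi_0$ be the product of the distinct prime factors of $\Phi$. Then $W_0=(\Phi/\Phi_0)W$ has annihilator $(\Phi_0)$. After clearing denominators, $W_0\in\mathcal B$. For $f\in\mathcal P$,
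$$fW_0=W_0f\iff\operatorname{ad}_f^kW=0\text{ for some }k. \tag{8}$$

In particular $W_0$ extends $\mathbb C(\pi)$-linearly to $\mathbb C(z)$. The elements of $\mathbb C(z)$ commuting with $W_0$ form a field $F$ containing $\pi$. By Lüroth's theorem, $F=\mathbb C(y)$ and $\pi=\Pi(y)$ with $\Pi$ rational. The poles of $\pi$ are the preimages of those of $\Pi$, so $\Pi$ has one or two poles.

*Two poles.* Then $X=\mathbb T$. Moving the poles to $0$ and $\infty$, we may take $y=z^k$ with $k\ge1$. By (8), some iterated difference with step $k$ of $n\mapsto z^{-n}Wz^n$ vanishes. Thus $Wz^n=\sum_l\gamma_l(n)z^{n+l}$, a finite sum in which each $\gamma_l$ is polynomial on each residue class modulo $k$.

The operator $W$ preserves every $\mathcal P_n$. Hence $\gamma_l(n)=0$ when $l,n>0$ and when $l,n<0$. It follows that $Wz^n=\gamma_0(n)z^n$ for all $n$.

If $\int z^l\,d\mu\ne0$ for some $l\ne0$, then $W=W^*$ gives $\gamma_0(n+l)=\gamma_0(n)$ for all $n$. This contradicts finite multiplicity. So $\mu$ is a multiple of Lebesgue measure.

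*One pole.* Move it to $\infty$. Then $y$ has the same poles as $\pi$, and $F\cap\mathcal P=\mathbb C[y]$. By (8) and $W=W^*$, this ring is stable under conjugation, so $\bar y$ is affine in $y$. One of $y+\bar y$ and $i(y-\bar y)$ is nonconstant. So we may take $y$ real.

From now on we are in this case. Thus $\pi\in\mathbb C[y]$, and $W$ is a matrix differential operator in $y$.

### Step 2. A Pearson equation

The $F$-algebra generated by $\mathcal P$ and $W_0$ contains $\mathbb C(z)$. It therefore acts irreducibly on $\mathbb C(z)$, with commutant $F$. By the Jacobson density theorem it equals $M_p(F)$. So there is a nonzero $q\in\mathbb C[y]$ with
$$q\,M_p(\mathbb C[y])\subset\mathcal B.$$

The order of $W$ is positive, since otherwise all $y^m$ would have eigenvalue $\lambda_0$. So some $A=\operatorname{ad}_y^jW$ has order exactly one, say in the entry $(k,l)$. With matrix units $E_{ik}$, the operator $\sum_i qE_{ik}\,A\,qE_{li}\in\mathcal B$ is scalar of order one. Hence $\phi_0\partial\in\mathcal B$ for some nonzero $\phi_0\in\mathbb C[y]$.

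Let $\nu=y_*\mu$. Apply (7) to $q\tau\in\mathcal B$ to get $\int q\,\tau(f)\,d\nu=\int fg\,d\mu$ for some $g\in\mathcal P$. Choosing $\tau(f)=\bar q$ shows that $g\ne0$. Pick $g_1\in\mathcal P$ with $gg_1=q_1\in\mathbb C[y]\setminus\{0\}$. Then
$$\int q_1f\,d\mu=\int q\,\tau(g_1f)\,d\nu\qquad(f\in\mathcal P). \tag{9}$$

For $v\in\mathbb C[y]$, apply (7) with $A=\phi_0\partial$ and $f=q_1v$, and then use (9). This gives polynomials $\phi_1\ne0$ and $\phi_2$ with
$$\int\phi_1\,\partial v\,d\nu=\int\phi_2\,v\,d\nu\qquad(v\in\mathbb C[y]). \tag{10}$$

Take $v=y^n$. The highest moment of $\nu$ that occurs has as coefficient a nonzero affine function of $n$, and the other coefficients are $O(n)$. So the $n$th moment is $O(C^nn!)$, and $\int e^{\varepsilon|y|}d\nu<\infty$ for some $\varepsilon>0$. This has the following consequence.

> (∗) A finite sum of derivatives of measures $y_*(f\mu)$, $f\in\mathcal P$, that annihilates all polynomials is zero.

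Indeed, its Fourier transform is analytic in a strip and vanishes to infinite order at $0$.

By (∗), equation (10) holds for distributions. So off a finite set, $d\nu=h\,dy$ with $\partial h=\psi h$ for one rational function $\psi$. On each complementary interval, $h$ is positive or identically zero. It is positive somewhere because $\mu$ has infinite support, so $\psi$ is real.

Apply (∗) to (9) with $f$ replaced by $vf$. Off a finite set,
$$y_*(f\mu)=\tau(rf)\,h\,dy\quad(f\in\mathcal P),\qquad r=qg_1/q_1. \tag{11}$$

### Step 3. Green's formula

Write $\int fu\,d\mu=\int f^\top d\Omega\,u$, where $\Omega=(y_*(e_ie_j\mu))_{i,j<p}$. By (11), $\Omega$ consists of finitely many atoms $\Omega_a$ and the density
$$\omega=hBR,$$
where $R\in GL_p(\mathbb C(y))$ is the matrix of multiplication by $r$.

Put $\tilde Wu=\overline{W\bar u}$. This is again a matrix differential operator, and it is diagonal in the basis $(\bar\chi_n)$. We have $\int(Wf)u\,d\mu=\int f(\tilde Wu)\,d\mu$. By (∗),
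$$W^\top(\Omega u)=\Omega\,\tilde Wu\qquad(u\in\mathcal P) \tag{12}$$
as distributions. On an interval where $h>0$ this gives the operator identity
$$W^\top\omega=\omega\tilde W. \tag{13}$$
After division by $h$, it is an identity between operators with rational coefficients. So (13) stays true when $h$ is replaced by any analytic or formal solution of $\partial h=\psi h$.

Put $[f,u]=\{f,\omega u\}_W$. This is $h$ times a bilinear differential expression with rational coefficients, and
$$\partial[f,u]=(Wf)^\top\omega u-f^\top\omega\tilde Wu. \tag{14}$$

For $f,u\in\mathcal P$ the right side is integrable. So $[f,u]$ has finite one-sided limits at each $a\in\mathbb R$. Testing (12) against $f$ times a cutoff equal to $1$ near $a$ gives
$$[f,u](a+)-[f,u](a-)=\big((Wf)^\top\Omega_au-f^\top\Omega_a\tilde Wu\big)(a). \tag{15}$$

### Step 4. The count

Call $a\in\mathbb C$ *regular* if both of the following hold.

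- The equation $\partial h=\psi h$ has a nonzero meromorphic solution near $a$.
- If $a$ is real, the density $h$ equals one meromorphic solution, possibly zero, on both sides of $a$.

Let $\Sigma$ be the finite set of all other points. For $a\in\mathbb C\cup\{\infty\}$, let $e^{Q}$ be the exponential factor of $\partial-\psi$ at $a$, and put $v_a=\deg Q$.

Fix any $\lambda\in\mathbb C$, and put $L=W-\lambda$ and $\tilde L=\tilde W-\lambda$. Both are diagonalizable with finite-dimensional kernel, so both have index $0$ on $\mathcal P$. By (13) they have the same rank $M=M(\lambda)$. Let $k_a,\tilde k_a\le M$ be the dimensions of their kernels on $\mathcal O_a^p$.

**Claim A.** $i_a(L)+i_a(\tilde L)\ge v_aM$ for all $a\in\mathbb C\cup\{\infty\}$.

If $L$ has exponential factors $e^{Q_j}$, then by (13) those of $\tilde L$ are $e^{-Q_j-Q}$. The claim follows from $\deg Q_j+\deg(Q_j+Q)\ge\deg Q$.

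**Claim B.** $k_a+\tilde k_a\le M$ for $a\in\Sigma$.

Let $\hat h\ne0$ solve $\partial\hat h=\psi\hat h$ in a Picard–Vessiot extension of $\mathbb C((y-a))$. Let $f,u\in\mathcal O_a^p$ satisfy $Lf=0=\tilde Lu$. Then $\hat hBRu\in\ker L^\top$. By (14), $C=\{f,\hat hBRu\}$ is a constant. By Lemma 6 it suffices to show that $C=0$.

If $\hat h\notin\mathbb C((y-a))$, this is clear, because $C/\hat h$ is a Laurent series.

Otherwise $\psi$ has at most a simple pole at $a$, with integer residue, and $\hat h$ is meromorphic. Since $a\in\Sigma$, the point $a$ is real and $h=C_\pm\hat h$ on its two sides, with $C_+\ne C_-$. Insert long Taylor truncations of $f$ and $u$ into (15). The left side is $(C_+-C_-)C$. The right side is zero, because $(Wf)(a)=\lambda f(a)$ and $(\tilde Wu)(a)=\lambda u(a)$. This proves the claim.

**Claim C.** Let $I=\operatorname{supp}h$. Then $\partial I\subset\Sigma$ and $\#\partial I+v_\infty\ge2$.

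The inclusion is clear. If $v_\infty=0$, nonzero solutions of $\partial h=\psi h$ behave like a power at infinity. Since all moments are finite, $I$ is then bounded. If $v_\infty=1$, they decay in only one direction, so $I\ne\mathbb R$. This proves the claim.

Let $n_a$ be the sum of the dimensions of the cokernels of $L$ and $\tilde L$ on $\mathcal O_a^p$. Add the formulas of Lemma 5 for $L$ and $\tilde L$, and use the three claims:
$$
\begin{aligned}
2M&=\sum_{a\in\mathbb C}(2M-k_a-\tilde k_a)+\sum_{a\in\mathbb C}n_a+\sum_{a\in\mathbb C\cup\{\infty\}}\big(i_a(L)+i_a(\tilde L)\big)\\
&\ge M\Big(\#\Sigma+\sum_{a\in\mathbb C\cup\{\infty\}}v_a\Big)\ \ge\ 2M .
\end{aligned}
$$
Equality holds throughout. For $\lambda=\lambda_0$ we have $M\ge1$. We conclude:

- **(i)** $\Sigma=\partial I$, $v_a=0$ for finite $a$, and $\#\partial I+v_\infty=2$.
- **(ii)** For all $a,\lambda\in\mathbb C$, both $W-\lambda$ and $\tilde W-\lambda$ are surjective on $\mathcal O_a^p$.
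- **(iii)** For all $\lambda$ and all $a\notin\partial I$, we have $\tilde k_a=M$.

### Step 5. The measure

By (i) and the proof of Claim C, $I$ is a compact interval, a half-line or $\mathbb R$, with $v_\infty=0,1,2$ respectively. All finite poles of $\psi$ are simple, with integer residues off $\partial I$. All interior points of $I$ are regular. So on $I$, the density $h$ is a rational function times one of the weights (2). Move the rational factor into $r$. This does not change $\omega$.

By (ii), *$\mathcal O_a^p$ has no proper subspace of finite codimension invariant under $W$, and none invariant under $\tilde W$.* Indeed, an eigenvalue on the quotient would contradict surjectivity.

*Zeros and poles of $r$.* Let $a\in\mathbb C\setminus\partial I$. The weight (2) continues to a nonvanishing holomorphic function near $a$, and $B\in GL_p(\mathbb C[y])$. So by (13), the lattice $\Gamma=R^{-1}\mathcal O_a^p$ is invariant under $\tilde W$. The intersection $\Gamma\cap\mathcal O_a^p$ has finite codimension in $\mathcal O_a^p$. Hence $\Gamma\supset\mathcal O_a^p$.

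Suppose the inclusion is strict. An eigenvector of $\tilde W$ on $\Gamma/\mathcal O_a^p$ gives $\lambda$ and $u\notin\mathcal O_a^p$ with $(\tilde W-\lambda)u\in\mathcal O_a^p$. By (ii) we can subtract a power series from $u$ and get a solution with a pole. With (iii) this makes $M+1$ independent solutions, which is impossible.

Thus $R\in GL_p(\mathcal O_a)$, so $r$ has no zero or pole over $a$.

*Atoms.* Suppose the left side of (15) vanishes at $a$ for all $f,u\in\mathcal P$. Then $\{f\in\mathcal O_a^p:f(a)^\top\Omega_a=0\}$ is invariant under $W$. It has finite codimension, so $\Omega_a=0$.

This applies at every real $a\notin\partial I$, where $[f,u]$ is meromorphic and has finite one-sided limits. It also applies at an endpoint with noninteger exponent, where a finite limit of $h$ times a rational function must be $0$. So atoms occur only where (3) allows them.

*The density.* Off a finite set $\nu$ is absolutely continuous, so $d\mu=w\,dt$ there. By (11), for almost every real $a$ and all $f\in\mathcal P$,
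$$\sum_{z\in X,\ y(z)=a}\frac{fw}{|\dot y|}=\mathbf 1_I(a)\,h(a)\sum_{z\in X_{\mathbb C},\ y(z)=a}\frac{fr}{\dot y}.$$
The values of $f$ on a fibre are arbitrary. So almost every fibre over $I$ lies in $X$, and by continuity every one does. Moreover $w=\mathbf 1_{\{y\in I\}}\operatorname{sgn}(\dot y)\,rh$. Thus $\mu$ is of Krall type over $y$. ∎

## 5. Proof of Theorem 1: sufficiency

For Lebesgue measure take $W=z\,d/dz$. Now let $\mu$ be given by (3). We construct a diagonal matrix differential operator in $y$. It then satisfies (1) for every $\pi\in\mathbb C[y]$.

If $I=\mathbb R$, then $y$ is affine, $\mu$ is Gaussian, and the Hermite operator works. Otherwise an affine change of $y$ gives one of two cases.

- **Jacobi:** $I=[0,1]$, $h=y^\alpha(1-y)^\beta$, $\sigma=y(1-y)$, and $\theta(m)=m(m+s)$ with $s=\alpha+\beta+1$.
- **Laguerre:** $I=[0,\infty)$, $h=y^\alpha e^{-y}$, $\sigma=y$, and $\theta(m)=m$.

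Replace $(r,h)$ by $(r\sigma^{-k},h\sigma^k)$ with $k$ large, and use the notation above for the new $h$. Then its exponents are positive, and $\rho=1/r$ is a real element of $\mathcal P$ with zero set $Z$. Hence
$$\langle f,\rho u\rangle_\mu=\int_I\tau(f\bar u)\,h\,dy. \tag{16}$$

Let $P_m=(m!\,h)^{-1}\partial^m(\sigma^mh)$ and $H=-h^{-1}\partial\,\sigma h\,\partial$. The $P_m$ are the classical orthogonal polynomials for $h$, and $HP_m=\theta(m)P_m$.

### Step 1. Linear conditions for $\chi_n$

Let $\delta=\deg\rho$. By the Chinese remainder theorem, choose representatives $u_1,\dots,u_\delta$ of a basis of $\mathcal P/\rho\mathcal P$ such that each $u_k/\rho$ has poles over only one endpoint of $I$. For large $n$,
$$\mathcal P_{n-1}=\rho\,\mathcal P_{n-\delta-1}\oplus\operatorname{span}(u_1,\dots,u_\delta).$$

The $e_iP_m$ with $0\le i<p$ form a basis of $\mathcal P$. By (16) and Lemma 4, the orthogonal complement of $\rho\,\mathcal P_{n-\delta-1}$ in $\mathcal P$ is spanned by those with $pm+p-1-i\ge n-\delta$.

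So for large $n$, an element $f\in\mathcal P$ is a multiple of $\chi_n$ if and only if
$$f\in\operatorname{span}\{e_iP_m:\ pm+i\le n,\ \ pm+p-1-i\ge n-\delta\}\quad\text{and}\quad\langle f,u_k\rangle_\mu=0\text{ for all }k. \tag{17}$$

### Step 2. The conditions are polynomial in $\theta$

**Lemma 7.** *For each $k$ there is a nowhere vanishing sequence $\gamma_k(m)$ with the following property. For all $A,C\in\mathcal P$ there is $\ell_k(A,C)\in\mathbb C[\theta(m)]$ such that, for large $m$,*
$$\langle AP_m+C\sigma\,\partial P_m,\,u_k\rangle_\mu=\gamma_k(m)\,\ell_k(A,C)(m).$$

*Proof.* By the symmetry $y\mapsto1-y$ in the Jacobi case, we may assume that $u_k/\rho$ has its poles over $0$. The inner product is
$$\int_I(aP_m+b\,\sigma\,\partial P_m)\,h\,dy+C_0P_m(0).$$
Here $a=\tau(A\bar u_k/\rho)$ and $b=\tau(C\bar u_k/\rho)$ are Laurent polynomials in $y$. Their pole orders are less than $\alpha+1$, because $\mu$ is finite. The constant $C_0$ comes from the atoms and vanishes unless $\alpha\in\mathbb N$.

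Integrate the second term by parts. The boundary terms vanish, and the bound on the pole order is preserved. For large $m$, the nonnegative powers of $y$ contribute nothing. So the integral is a fixed linear combination of
$$J_l(m)=\int_IP_m\,y^{-l}h\,dy,\qquad1\le l<\alpha+1.$$

In the Jacobi case, Rodrigues' formula gives
$$J_l(m)=\frac{(l)_m}{m!}\,\frac{\Gamma(\alpha+1-l)\,\Gamma(m+\beta+1)}{\Gamma(m+s+1-l)},\qquad P_m(0)=\frac{(\alpha+1)_m}{m!}.$$
Thus $J_l/J_1$ is a constant times
$$\prod_{i=1}^{l-1}(m+i)(m+s-i)=\prod_{i=1}^{l-1}\big(\theta(m)+i(s-i)\big).$$
For $\alpha\in\mathbb N$, the ratio $P_m(0)/J_1(m)$ is a constant times the same product with $l=\alpha+1$.

In the Laguerre case $J_l(m)=\Gamma(\alpha+1-l)(l)_m/m!$, and the corresponding product is $\prod_i(m+i)$. In both cases take $\gamma_k=J_1$. ∎

Let $\mathcal N=\mathbb C(m)\otimes_{\mathbb C}\mathcal P^2$, and extend the $\ell_k$ to $\mathbb C(m)$-linear forms on $\mathcal N$. For $\Xi=(A,C)\in\mathcal N$ and a large integer $m$, put
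$$\Xi_m=A(m)P_m+C(m)\,\sigma\,\partial P_m\in\mathcal P.$$

The classical differentiation formulas and three-term recurrences have coefficients rational in $m$ [Sz, §§4.5, 5.1]. So for each $l\in\mathbb Z$ there is $S_l\in\mathcal N$, with entries in $\mathbb C(m)[y]$, such that $(S_l)_m=P_{m+l}$ for large $m$.

Fix $j\in\{0,\dots,p-1\}$. Consider the finite sums
$$\Xi=\sum x_{l,i}(m)\,e_iS_l\quad\text{over}\quad0\le i<p,\quad pl+i\le j,\quad pl+p-1-i\ge j-\delta. \tag{18}$$
The equations $\ell_k(\Xi)=0$ form a linear system over $\mathbb C(m)$. By (17), its specialization at every large integer has a nonzero solution. So the system has a nonzero solution over $\mathbb C(m)$.

Clear denominators, so that $\Xi\in\mathbb C[m]\otimes\mathcal P^2$. Then $\Xi_m$ is a nonzero multiple of $\chi_{pm+j}$ for all large $m$.

### Step 3. An involution

In the Jacobi case, only polynomials in $\theta$ can be replaced by polynomials in $H$, so we need one more fact. Let $\iota$ be the substitution $m\mapsto-m-s$, acting on $\mathbb C(m)$ and on $\mathcal N$. It fixes $\theta$.

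**Lemma 8.** *For large $m$, $(\iota\Xi)_m$ is a multiple of $\chi_{pm+j'}$, where $j'=p-1+\delta-j$.*

*Proof.* Write $S_l=(A,C)$. For any solution $v$ of $Hv=\theta(m)v$, we can reduce
$$(H-\theta(m+l))(Av+C\sigma\,\partial v)$$
to the form $a\,v+b\,\partial v$ with $a,b\in\mathbb C(m,y)$. This vanishes for $v=P_m$ and all large $m$. Since $\partial P_m/P_m$ has $m$ distinct poles, we get $a=b=0$.

The reduction involves $m$ only through $A$, $C$, $\theta(m)$ and $\theta(m+l)$. Apply $\iota$, which turns $\theta(m+l)$ into $\theta(m-l)$. It follows that $(\iota S_l)_m$ is a polynomial in the kernel of $H-\theta(m-l)$. So it is a multiple of $P_{m-l}$.

Under $l\mapsto-l$, the last two inequalities in (18) become
$$pl+p-1-i\ge j'-\delta\quad\text{and}\quad pl+i\le j'.$$
So $(\iota\Xi)_m$ satisfies the first condition of (17) for $n=pm+j'$. By Lemma 7, $\ell_k(\iota\Xi)=\iota\,\ell_k(\Xi)=0$, which is the second condition. ∎

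### Step 4. The operator

In the Jacobi case put $\xi=2m+s$, so that $\iota\xi=-\xi$ and $\xi^2=4\theta+s^2$. Write $\Xi=\Xi^0+\xi\,\Xi^1$ with $\Xi^0,\Xi^1\in\mathbb C[\theta]\otimes\mathcal P^2$.

Replace each term $\theta^k(A,C)$ of $\Xi^a$ by $(A+C\sigma\partial)H^k$. This gives differential operators $T_a:\mathbb C[y]\to\mathcal P$ with $T_aP_m=\Xi^a_m$.

For large $m$, $T_aP_m$ lies in the span of $\chi_{pm+j}$ and $\chi_{pm+j'}$. So the sum
$$T_a^*f=\sum_m\|P_m\|_h^{-2}\,\langle f,T_aP_m\rangle_\mu\,P_m$$
is finite, and defines an adjoint $T_a^*:\mathcal P\to\mathbb C[y]$. Since $y$ is real, a power of $\operatorname{ad}_y$ kills $T_a^*$. So $T_a^*$ is also a differential operator.

For a polynomial $\varphi$, define polynomials $\varphi_k$ by $\varphi_k(\theta)=\xi^k\varphi(\xi)+(-\xi)^k\varphi(-\xi)$. Put
$$W_{j,\varphi}=\sum_{a,b\in\{0,1\}}T_a\,\varphi_{a+b}(H)\,T_b^* .$$
With $\Xi^+=\Xi$, $\Xi^-=\iota\Xi$ and $\xi_m=2m+s$, we have
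$$W_{j,\varphi}f=\sum_m\sum_\pm\frac{\varphi(\pm\xi_m)}{\|P_m\|_h^2}\,\langle f,\Xi^\pm_m\rangle_\mu\,\Xi^\pm_m. \tag{19}$$

In the Laguerre case $\theta=m$, so one operator $T$ satisfies $TP_m=\Xi_m$. Put $W_{j,\varphi}=T\varphi(H)T^*$. Then (19) holds with $\xi_m=m$ and only the plus sign.

Choose $m_0$ so that the statements about $\Xi^\pm_m$ hold for all $m\ge m_0$ and all $j$. Let
$$W=\sum_{j=0}^{p-1}W_{j,\varphi^{(j)}},\qquad\varphi^{(j)}(\xi)=G_j(\xi)\prod_{m<m_0}(\xi^2-\xi_m^2),\qquad\deg G_j\le3.$$
By (19), $W$ is diagonal in the basis $(\chi_n)$.

Each $\lambda_n$ is a linear combination of at most two of the values $G_j(\pm\xi_m)$. Different $n$ involve different pairs $(j,\pm\xi_m)$. For $n\ge pm_0$, at least one coefficient is nonzero. Any four of these values can be prescribed independently.

So for $n\ge pm_0$ and $n'\ne n$, the equation $\lambda_n=\lambda_{n'}$ defines a proper subspace of the space of all $(G_j)$. Choose $(G_j)$ outside these countably many subspaces. This completes the proof of Theorem 1. ∎

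## 6. Dunkl operators

### Proof of Corollary 2

Enlarge $G$ so that it contains a reflection. Its invariants are then generated by $\pi=\cos N(t-t_0)$ on the circle, or by $\pi=(t-t_0)^2$ on the line. The map $\operatorname{ad}_\pi$ lowers the order of a Dunkl operator, so a power of it kills the operator.

Conversely, $\operatorname{End}_{\mathbb C(\pi)}\mathbb C(z)=\bigoplus_{g\in G}\mathbb C(z)g$ by Galois theory. The coordinatewise derivative in $\pi$ differs from $\dot\pi^{-1}d/dt$ by such an endomorphism. So every matrix differential operator in $\pi$ is a Dunkl operator.

If $\pi\in\mathbb C[y]$, then $\mathbb C(y)$ is the fixed field of a subgroup of $G$. On the line, Theorem 1 now gives (b).

On the circle, a real $y$ has poles at both $0$ and $\infty$, so this subgroup contains a reflection. Up to rotation and an affine change, $y=\cos Nt$ for some $N$.

A real rational function with divisor $\sum k_\zeta\,\zeta$ in $\mathbb C\setminus\{0\}$, where $\zeta=e^{it_\zeta}$, is a constant times $\prod\sin^{k_\zeta}\frac{t-t_\zeta}2$. The function $\operatorname{sgn}(\dot y)\,r$ has constant sign on $\{c<y<d\}$ exactly when the stated parity conditions hold. Lebesgue measure is the case $N=1$, $c=-1$, $d=1$, $\alpha=\beta=-\frac12$, $k_{\pm1}=1$. This gives (a). ∎

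### Proof of Theorem 3

Let $y=z+z^{-1}$, $\sigma=(y-c)(d-y)$, $h=(y-c)^\alpha(d-y)^\beta$ and $s=\alpha+\beta+1$. Write $\check f(z)=f(1/z)$, so that $\tau(f)=(f-\check f)/\dot y$.

**The measures (4) have a first-order operator.** Choose $\eta$ with $\eta^2\zeta_1\zeta_2=1$, and put $r=\eta z^{-1}(z-\zeta_1)(z-\zeta_2)$. Then $r$ is real and $r\check r=-\sigma$. Also $\tau(r)=-\tau(\check r)$ is a nonzero constant, because $\zeta_1\zeta_2\ne1$.

So the density in (4) is a constant times $\operatorname{sgn}(\dot y)\,rh$. Moreover $\mathcal P=\mathbb C[y]\oplus\check r\,\mathbb C[y]$, and for $u,v\in\mathbb C[y]$,
$$\|u+\check rv\|_\mu^2=C'\int_c^d(|u|^2+\sigma|v|^2)\,h\,dy .$$

Let $P_m$ be the Jacobi polynomials for $h$. They satisfy $\partial(\sigma h\,\partial P_m)=-m(m+s)hP_m$. Hence for $m\ge1$, the elements $P_m$ and $\check r\,\partial P_m$ form an orthogonal basis of $\mathcal P_{2m}\ominus\mathcal P_{2m-2}$. Their squared norms are in the ratio $1:m(m+s)$. It follows that
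$$\chi_{2m-1}\propto\check r\,\partial P_m-m\eta P_m,\qquad\chi_{2m}\propto\check r\,\partial P_m+(m+s)\eta P_m .$$
Indeed, the first expression has no $z^{-m}$ term, and the second is orthogonal to it.

Define the first-order operator
$$W(u+\check rv)=\eta\,h^{-1}\partial(\sigma hv)+\check r\,(sv-\bar\eta\,\partial u).$$
Substitution gives $W\chi_{2m-1}=(m+s)\chi_{2m-1}$ and $W\chi_{2m}=-m\,\chi_{2m}$.

**There are no others.** Lebesgue measure has the form (4). For any other measure, Section 4 applies with this $y$, and the symmetrized operator still has order one. Write it as $W=A_1\partial+A_0$, and subtract a constant so that $W1=0$. Then $g=Wy=A_1e_0$ lies in $\mathcal P_2$. It is nonzero, since otherwise $W$ would kill $\mathbb C[y]$.

In (3), shift $\alpha$ and $\beta$ by integers so that $r\in\mathcal P$ is divisible by neither $y-c$ nor $y-d$. By positivity, $r$ has opposite signs on the two arcs of $\{c<y<d\}$. So $r$ vanishes at exactly one point $\zeta_1$ over $c$ and at exactly one point $\zeta_2$ over $d$. If $\zeta_i=\pm1$, that zero is simple.

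The bracket is $[f,u]=h\,\tau(r\,u\,A_1f)$. By (14), $[1,1]$ is constant on $(c,d)$, and by (15) the constant is zero. So $\tau(rg)=0$, which means that $rg$ is invariant under $z\mapsto1/z$.

Hence $g$ vanishes at $1/\zeta_i$ to at least the order of $r$ at $\zeta_i$. For $\zeta_i=\pm1$ this holds because an invariant function vanishes there to even order. But $g$ has at most two zeros in $\mathbb C\setminus\{0\}$. So both zeros of $r$ are simple, and $g$ is a multiple of $\check r$. The density of $\mu$ is therefore as in (4), and integrability gives $\alpha,\beta>-1$.

It remains to exclude atoms. The matrix $A_1(c)$ is singular. Otherwise the distribution $\Omega e_0$, which is killed by $W^\top$ by (12), would be analytic near the endpoint $c$ of its support.

So the image of $A_1(c)$ is spanned by the nonzero class of $\check r$ modulo $y-c$. Since $r\check r$ is a multiple of $\sigma$, we get $[f,u]=O(|y-c|^{\alpha+1})$. Thus the left side of (15) vanishes at $c$. By Step 5 of Section 4, there is no atom over $c$. The same argument applies at $d$.

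**The unitary DVZ map.** Let $\mathcal C=\mathcal M\mathcal L$ be a real CMV matrix, and let $\mathbf e$ be the first basis vector. The factors are self-adjoint involutions, and $\mathcal M\mathbf e=\mathbf e$. Both commute with $x=\mathcal C+\mathcal C^*$. Let $\nu_0$ be the spectral measure of $x$ at $\mathbf e$. For every polynomial $v$,
$$\langle v(x)\mathcal L\mathbf e,\mathbf e\rangle=\langle v(x)\mathcal C\mathbf e,\mathbf e\rangle=\langle v(x)\mathcal C^*\mathbf e,\mathbf e\rangle=\tfrac12\int x\,v\,d\nu_0 .$$

So the matrix $\mathcal U$ in (5) satisfies
$$\mathcal U+\mathcal U^*=x\cos a\cos b-2\sin a\sin b,\qquad -i\langle v(x)(\mathcal U-\mathcal U^*)\mathbf e,\mathbf e\rangle=\int v\,\ell\,d\nu_0,$$
where $\ell=2\cos a\sin b+x\sin a\cos b$.

The first identity shows that the spectral measure of $\mathcal U$ projects under $y=2\cos t$ to the affine image of $\nu_0$ on
$$[c,d]=[-2\cos(a-b),\,2\cos(a+b)].$$
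The second shows that the point $e^{it}$ receives the fraction $\frac12\big(1+\frac{\ell}{2\sin t}\big)$ of the mass of its fibre.

For a Jacobi weight, the spectral measure therefore has density proportional to $\operatorname{sgn}(\sin t)(2\sin t+\ell)\,h(y)$. The trigonometric polynomial $2\sin t+\ell$ has degree one and vanishes at
$$\zeta_1=-e^{-i(a-b)},\qquad\zeta_2=e^{-i(a+b)} .$$
This is (4). Every admissible pair $\zeta_1,\zeta_2$ arises, since $d-c=4\cos a\cos b$. ∎

## References

- [CMMV] M. J. Cantero, F. Marcellán, L. Moral, L. Velázquez, *A CMV connection between orthogonal polynomials on the unit circle and the real line*, arXiv:2005.09772.
- [CS] K. Castillo, B. Shapiro, *The solution of the Bochner–Krall problem*, arXiv:2611.11742.
- [CY] W. R. Casper, M. Yakimov, *The matrix Bochner problem*, Amer. J. Math. 144 (2022).
- [DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986).
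- [DVA] A. J. Durán, W. Van Assche, *Orthogonal matrix polynomials and higher-order recurrence relations*, Linear Algebra Appl. 219 (1995).
- [DVZ] M. Derevyagin, L. Vinet, A. Zhedanov, *CMV matrices and little and big −1 Jacobi polynomials*, arXiv:1108.3535.
- [GV] F. A. Grünbaum, L. Velázquez, *The CMV bispectral problem*, arXiv:1607.01962.
- [GVZ] V. X. Genest, L. Vinet, A. Zhedanov, *A "continuous" limit of the complementary Bannai–Ito polynomials: Chihara polynomials*, SIGMA 10 (2014).
- [GY] F. A. Grünbaum, M. Yakimov, *Discrete bispectral Darboux transformations from Jacobi operators*, Pacific J. Math. 204 (2002).
- [KL] K. H. Kwon, D. W. Lee, *Characterizations of Bochner–Krall orthogonal polynomials of Jacobi type*, Constr. Approx. 19 (2003).
- [M] B. Malgrange, *Sur les points singuliers des équations différentielles*, Enseign. Math. 20 (1974).
- [PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
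- [Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.
- [VYZ] L. Vinet, G.-F. Yu, A. Zhedanov, *−1 Krall–Jacobi polynomials*, arXiv:1205.7037.
- [VZ1] L. Vinet, A. Zhedanov, *A Bochner theorem for Dunkl polynomials*, SIGMA 7 (2011).
- [VZ2] L. Vinet, A. Zhedanov, *The CMV bispectrality of the Jacobi polynomials on the unit circle*, arXiv:2412.11031.
- [VZ3] L. Vinet, A. Zhedanov, *Bispectrality of the sieved Jacobi polynomials*, arXiv:2501.12806.
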